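# The Gauss–Bonnet theorem and positive scalar curvature on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the Gauss–Bonnet problem for the Laplace–Beltrami operators of Ha and Ponge. Every metric on a noncommutative two-torus has a canonical density for which the Gauss–Bonnet theorem holds. For a Riemannian metric, every density not proportional to this one gives strictly negative total curvature. For the density proposed by Ha and Ponge, the theorem holds exactly when the entries of the metric commute. In particular, there is no Riemannian metric of positive scalar curvature in dimension two. By contrast, every irrational noncommutative torus of dimension at least three carries such metrics. The analogue of the Schoen–Yau and Gromov–Lawson theorem is therefore false.

## 1. Introduction

### Setting

Let $\mathcal A=\mathcal A_\theta$ be the smooth noncommutative $n$-torus, with unitary generators $U_j$, trace $\tau$ and derivations $\partial_j$. Put $D_j=-i\partial_j$. The algebra acts on $L^2(\tau)$ by left multiplication. We write $D_ja$ for a composition of operators and $D_j(a)$ for a derivative. The notation $a>0$ means that $a$ is positive and invertible.

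We use the terminology of Ha and Ponge [HP], which builds on Rosenberg [Ro].

- A *Hermitian metric* is a matrix $h>0$ in $M_n(\mathcal A)$. We write $h^{-1}=(h^{jl})$.
- It is *Riemannian* if the entries of $h$ and of $h^{-1}$ are self-adjoint.
- It is *self-compatible* if its entries commute with each other.
- A *density* is an element $\nu>0$ of $\mathcal A$.

The Laplace–Beltrami operator of [HP] is $\Delta_{h,\nu}=\nu^{-1}\sum D_j\nu^{1/2}h^{jl}\nu^{1/2}D_l$. Its kernel is $\mathbb C$, and it is unitarily equivalent to the following operator on $L^2(\tau)$:
$$P_{h,\nu}=\sum_{j,l}\nabla_j^*h^{jl}\nabla_l,\qquad \nabla_j=\nu^{1/2}D_j\nu^{-1/2}.$$
For a Riemannian metric $g$, Ha and Ponge use the density $\nu(g)=\exp(\frac12\operatorname{tr}\log g)$, where $\operatorname{tr}$ is the sum of the diagonal entries. We write $P_g=P_{g,\nu(g)}$.

The *scalar curvature* $\mathcal R(P)=\mathcal R(P)^*\in\mathcal A$ is defined by the heat expansion
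$$\operatorname{Tr}(fe^{-tP})=(\pi/t)^{n/2}\big(\tau(f\,\mathcal V(P))+t\,\tau(f\,\mathcal R(P))+o(t)\big),\qquad f\in\mathcal A. \tag{1}$$
Up to normalization, this is the definition of Connes–Moscovici [CM] and Ponge [P1]. For $\theta=0$ we have $\mathcal R(P_g)=\frac16\operatorname{Scal}_g\sqrt{\det g}$, with the sign that makes round spheres positively curved.

For $n=2$, the constant term of the heat trace is
$$\chi(P):=\pi\,\tau(\mathcal R(P))=\zeta_P(0)+\dim\ker P .$$
The *Gauss–Bonnet theorem* for $P$ is the statement $\chi(P)=0$.

### Previous results

Connes and Tretkoff [CT] proved the Gauss–Bonnet theorem for conformally Euclidean metrics. Fathizadeh and Khalkhali [FK1] treated all conformally flat metrics, and Connes and Moscovici [CM] gave a variational proof. Ghorbanpour and Khalkhali [GK] proved it for *functional metrics*, whose entries are functions of one self-adjoint element. All these metrics are self-compatible.

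For Dirac operators, Dąbrowski and Sitarz proved it for an asymmetric family [DS2]. For a general noncommuting frame they verified it to second order in perturbation theory and conjectured that it holds exactly [DS1]. Ponge has announced versions of the Gauss–Bonnet theorem for arbitrary Riemannian metrics in a lecture [P2]. I know of no written account and cannot compare the statements.

Ordinary tori have no metric of positive scalar curvature [SY, GL]. On noncommutative four-tori, the flat metrics extremize the total curvature among conformally flat metrics [FK2]. To my knowledge, the existence of positive scalar curvature metrics on noncommutative tori has not been decided before.

### New results

**Theorem A (Gauss–Bonnet for every metric).** *Let $n=2$ and let $h$ be any Hermitian metric. There is a unique $b>0$ in $\mathcal A$ such that*
$$(h^{12}+ib)^*(h^{11})^{-1}(h^{12}+ib)=h^{22}. \tag{2}$$
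*The density $\nu_*(h):=b^{-1}$ satisfies $\chi(P_{h,\nu_*(h)})=0$.*

For a self-compatible Riemannian metric, $\nu_*(g)=\sqrt{\det g}$. For a diagonal metric, $\nu_*(g)$ is the operator geometric mean of $g_{11}$ and $g_{22}$.

**Theorem B (exact defect and rigidity).** *Let $n=2$, let $g$ be a Riemannian metric, and let $\nu$ be any density. Put*
$$w=\nu^{1/2}\nu_*(g)^{-1}\nu^{1/2},\qquad H(\xi)=\sum g^{jl}\xi_j\xi_l,\qquad \beta(\xi)=\nu^{-1/2}\big(\xi_2\partial_1(w)-\xi_1\partial_2(w)\big)\nu^{-1/2}.$$

1. *We have*
$$\chi(P_{g,\nu})=-\frac14\int_{S^1}\big\|H(\xi)^{-1/2}\beta(\xi)H(\xi)^{-1/2}\big\|_{L^2(\tau)}^2\,d\xi\ \le\ 0 .$$
*Equality holds if and only if $\nu$ is a scalar multiple of $\nu_*(g)$.*
2. *If $\mathcal R(P_{g,\nu})\ge0$, then $\mathcal R(P_{g,\nu})=0$.*
3. *$\chi(P_g)=0$ if and only if $g$ is self-compatible.*

For example, if $\theta_{12}\notin\mathbb Z$, the Gauss–Bonnet theorem fails for $P_g$ with $g=\operatorname{diag}(3+U_1+U_1^*,\,3+U_2+U_2^*)$.

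**Theorem C (positive scalar curvature).** *Let $n\ge3$ and suppose that $\theta$ has an irrational entry. There is a constant $C$ such that, for every $K>0$, there is a diagonal, self-compatible Riemannian metric $g$ with*
$$\det g=1,\qquad C^{-1}\le g\le C,\qquad \mathcal R(P_g)\ge K\cdot 1 .$$

Theorem C involves no ambiguity about orderings or densities. The determinant is the ordinary one, the volume is $(2\pi)^n$, and $P_g=-\sum\partial_jg^{jj}\partial_j$. The theorem concerns the spectral curvature (1), not the algebraic curvature of [Ro]. We do not treat rational $\theta$ in dimensions $n\geq3$.

Sections 3–5 prove Theorems A and B. Section 6 proves Theorem C and depends only on Lemma 1.

## 2. Heat coefficients

Call a second-order differential operator $P$ *admissible* if it is symmetric and nonnegative on $\mathcal A$ and its principal symbol satisfies $H(\xi)\ge c|\xi|^2$ for some $c>0$. We use two standard facts about Connes' pseudodifferential calculus.

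- Elliptic operators have parametrices, which we denote by $P^{-1}$. An admissible operator is self-adjoint on the second Sobolev space and has compact resolvent [HLP].
- For $n=2$, the residue $\operatorname{Res}T=\int_{S^1}\tau(\sigma_{-2}(T)(\xi))\,d\xi$ is a trace on classical operators of integer order [FW, LNP]. Here $\sigma_{-2}$ is the symbol component of degree $-2$.

The next two lemmas are of a familiar kind; compare [IM] and [Sc]. We include proofs to fix the constants.

For a differential operator $Q$, let $Q(\xi)$ be the operator obtained by replacing each $D_j$ by $D_j+\xi_j$. Then $Q(vU^k)=(Q(k)v)U^k$ for $k\in\mathbb Z^n$. Write
$$P(\xi)=H(\xi)+P_1(\xi)+P,$$
with $P_1$ linear in $\xi$. Define $\mathcal A$-valued functions by $e_{-1}=0$, $e_0(t,\xi)=e^{-tH(\xi)}$, and
$$e_m(t,\xi)=-\int_0^te^{-(t-r)H(\xi)}\big(P_1(\xi)e_{m-1}(r,\xi)+Pe_{m-2}(r,\xi)\big)\,dr. \tag{3}$$
Then $e_m(t,\xi)=t^{m/2}e_m(1,\sqrt t\,\xi)$. The function $e_m(1,\cdot)$ has parity $(-1)^m$, and it has Gaussian decay together with all its derivatives.

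**Lemma 1.** *Let $P$ be admissible and let $Q$ be a differential operator of order at most $2$. As $t\to0$,*
$$\operatorname{Tr}(Qe^{-tP})\sim\sum_m\int_{\mathbb R^n}\tau\big(Q(\xi)e_m(t,\xi)\big)\,d\xi,$$
*uniformly in compact smooth families. In particular, (1) holds with*
$$\mathcal R(P)=\pi^{-n/2}\int_{\mathbb R^n} e_2(1,\xi)\,d\xi. \tag{4}$$

*Proof.* Put $E=\sum_{m\le J}e_m$. For $t\le1$,
$$(\partial_t+P(k))E(t,k)=P_1(k)e_J+Pe_{J-1}+Pe_J=O\big(t^{(J-1)/2}e^{-c't|k|^2}\big).$$
Since $e^{-tP}$ is a contraction, Duhamel's formula gives
$$\|e^{-tP}U^k-E(t,k)U^k\|_{L^2}\le C\int_0^tr^{(J-1)/2}e^{-c'r|k|^2}\,dr.$$
Pair with $Q^*U^k$, whose norm is $O(1+|k|^2)$, and sum over $k$. For large $J$ we get
$$\operatorname{Tr}(Qe^{-tP})=\sum_k\tau\big(Q(k)E(t,k)\big)+O(t^{(J-1-n)/2}).$$
By Poisson summation, the sum differs from the integral by $O(t^\infty)$. ∎

**Lemma 2.** *If $n=2$ and $P_s$ is a smooth family of admissible operators, then*
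$$\frac d{ds}\chi(P_s)=-\frac12\operatorname{Res}(\dot P_sP_s^{-1}).$$

*Proof.* We have $\frac d{ds}\operatorname{Tr}e^{-tP_s}=-t\operatorname{Tr}(\dot P_se^{-tP_s})$, and the expansions in Lemma 1 can be integrated in $s$. So it suffices to show that the coefficient of $t^{-1}$ in $\operatorname{Tr}(Qe^{-tP})$ is $\frac12\operatorname{Res}(QP^{-1})$.

Let $Q_m$ be the part of $Q(\xi)$ of degree $m$ in $\xi$, and put $\phi=\sum_{m=0}^2\tau(Q_me_m)$. Then $\phi(t,\xi)=\phi(1,\sqrt t\,\xi)$, and the coefficient in question is
$$\int_{\mathbb R^2}\phi(1,\xi)\,d\xi=\frac12\int_{S^1}\int_0^\infty\phi(t,\xi)\,dt\,d\xi .$$
The functions $f_m=\int_0^\infty e_m\,dt$ satisfy $Hf_0=1$ and $Hf_m+P_1f_{m-1}+Pf_{m-2}=0$ for $m\geq1$. They are therefore the homogeneous symbol components of $P^{-1}$. Hence $\sum_m Q_mf_m=\sigma_{-2}(QP^{-1})$. ∎

## 3. Gauss–Bonnet for Cauchy–Riemann operators

In Sections 3–5 we take $n=2$. We say that $T=a_1D_1+a_2D_2+a_0$, with $a_j\in\mathcal A$, is of *Cauchy–Riemann type* if $a_1$ is invertible and the spectrum of $Z=a_1^{-1}a_2$ lies entirely in the open upper half-plane or entirely in the open lower half-plane.

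Such an operator is elliptic. Its adjoint is also of Cauchy–Riemann type, because $(a_1^*)^{-1}a_2^*=(a_1Za_1^{-1})^*$.

**Lemma 3.** *If $T$ is of Cauchy–Riemann type, then $\operatorname{Res}(QT^{-1})=0$ for every differential operator $Q$.*

*Proof.* Let $a(\xi)=a_1(\xi_1+Z\xi_2)$ and $\sigma=\sigma_{-2}(QT^{-1})$. By the parametrix recursion, $\sigma$ is a finite sum of products. Each product consists of elements of $\mathcal A$, some number $m$ of scalar factors $\xi_j$, and $m+2$ factors $a(\xi)^{-1}$. In particular, $\sigma$ is even and homogeneous of degree $-2$, so
$$\int_{S^1}\sigma(\xi)\,d\xi=2\int_{\mathbb R}\sigma(z,1)\,dz .$$
On one of the two closed half-planes, $(z+Z)^{-1}$ is holomorphic and $O((1+|z|)^{-1})$. There $\sigma(z,1)$ is holomorphic and $O((1+|z|)^{-2})$. The integral vanishes by Cauchy's theorem. ∎

**Theorem 4.** *If $T$ is of Cauchy–Riemann type, then $\chi(T^*T)=0$.*

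*Proof.* Write $T=a_1(D_1+ZD_2+c)$. For $0\le s\le1$ put
$$T_s=\big((1-s)|a_1|+s\big)\Big(D_1+\big((1-s)Z\pm is\big)D_2+(1-s)c\Big),$$
with the sign of the half-plane containing the spectrum of $Z$. Each $T_s$ is of Cauchy–Riemann type. We have $T_0^*T_0=T^*T$, and $T_1^*T_1=D_1^2+D_2^2$ has $\chi=0$. By Lemma 2, the trace property and Lemma 3,
$$\frac d{ds}\chi(T_s^*T_s)=-\frac12\operatorname{Res}\big(\dot T_s^*(T_s^*)^{-1}\big)-\frac12\operatorname{Res}\big(\dot T_sT_s^{-1}\big)=0. \qquad\blacksquare$$

**Corollary 5.** *Suppose that $T$ can be joined to $D_1\pm iD_2$ by a continuous path of first-order elliptic differential operators. Then the Dirac operator $\mathsf D=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}$ satisfies $\zeta_{\mathsf D^2}(0)+\dim\ker\mathsf D=0$.*

*Proof.* Ellipticity means that $a_1$ is invertible and that $Z$ has no real spectrum. The Riesz idempotents of $Z$ for the two half-planes vary continuously along the path, so one of them remains zero. Apply Theorem 4 to $T$ and $T^*$. ∎

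This proves the exact identity conjectured in [DS1] for all frames that can be deformed to the flat one while keeping the operator elliptic. The coefficients in [DS1] act on the right; conjugation by $v\mapsto v^*$ converts them to our convention.

## 4. Proof of Theorem A

Put $p=h^{11}$. Taking a Schur complement, write
$$h^{-1}=p^{1/2}\begin{pmatrix}1&r\\r^*&r^*r+q\end{pmatrix}p^{1/2},\qquad q>0. \tag{5}$$
With $b=p^{1/2}xp^{1/2}$ and $F=-ir$, equation (2) becomes
$$x^2+F^*x+xF=q. \tag{6}$$
This is the algebraic Riccati equation of control theory [LR]. We need to solve it in $\mathcal A$.

**Lemma 6.** *Equation (6) has a unique solution $x>0$ in $\mathcal A$. The spectrum of $Y=F+x$ lies in the open right half-plane.*

*Proof.* We first work in the $C^*$-completion of $\mathcal A$. If $x>0$ solves (6), then $Y^*x+xY=q+x^2$. So $x^{1/2}Yx^{-1/2}$ has real part at least $x/2$, which proves the spectral assertion.

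If $x'>0$ is another solution and $Y'=F+x'$, then $Y^*(x-x')+(x-x')Y'=0$. Thus $e^{-tY^*}(x-x')e^{-tY'}$ is constant in $t$. It tends to zero as $t\to\infty$, so $x=x'$.

From (6), and from (6) multiplied on both sides by $x^{-1}$, we get
$$\|x\|^2\le\|q\|+2\|F\|\|x\|,\qquad \|q^{-1}\|^{-1}\|x^{-1}\|^2\le1+2\|F\|\|x^{-1}\| .$$
So $\|x\|$ and $\|x^{-1}\|$ are bounded in terms of $\|F\|$ and $\|q^{\pm1}\|$. It follows that $\|e^{-tY}\|\le Ce^{-ct}$, with constants controlled by the same quantities. The linearization $v\mapsto Y^*v+vY$ of (6) therefore has the uniformly bounded inverse
$$v\mapsto\int_0^\infty e^{-tY^*}v\,e^{-tY}dt.$$

Now replace $F$ by $sF$ and start from $x=q^{1/2}$ at $s=0$. The implicit function theorem continues the solution in $s$. The bounds show that it is uniformly Lipschitz in $s$ and uniformly positive, so it extends to $s=1$.

The implicit function theorem also shows that $x$ depends smoothly on $(F,q)$. By uniqueness, this dependence is equivariant for the action of $\mathbb R^2$. Since $F$ and $q$ are smooth vectors, so is $x$. ∎

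The element $Z=p^{-1}(h^{12}+ib)=ip^{-1/2}Yp^{1/2}$ has spectrum in the open upper half-plane. Equation (2) says that
$$h^{-1}+\begin{pmatrix}0&ib\\-ib&0\end{pmatrix}=\begin{pmatrix}1\\Z^*\end{pmatrix}p\begin{pmatrix}1&Z\end{pmatrix}.$$
For any density $\nu$, the operator $T=p^{1/2}(\nabla_1+Z\nabla_2)$ is therefore of Cauchy–Riemann type, and
$$T^*T=P_{h,\nu}+B,\qquad B=i(\nabla_1^*b\nabla_2-\nabla_2^*b\nabla_1). \tag{7}$$
Put $w=\nu^{1/2}b\nu^{1/2}$. Since $D_1$ and $D_2$ commute,
$$B=\nu^{-1/2}\big(\partial_1(w)D_2-\partial_2(w)D_1\big)\nu^{-1/2}. \tag{8}$$
For $\nu=b^{-1}$ we have $w=1$ and $B=0$. Theorem A now follows from Theorem 4. ∎

## 5. Proof of Theorem B

Let $h=g$ be Riemannian. In (5) we have $r=r^*$. Inverting (5) gives $g_{12}=-p^{-1/2}rq^{-1}p^{-1/2}$. This element is self-adjoint, so $r$ and $q$ commute. Hence $x=q^{1/2}$ and
$$\nu_*(g)=p^{-1/2}q^{-1/2}p^{-1/2}. \tag{9}$$

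Moreover, $-b$ also solves (2). The corresponding element $Z_-=p^{-1/2}(r-iq^{1/2})p^{1/2}$ has spectrum in the open lower half-plane. Put $P=P_{g,\nu}$. As in (7), both $P+B$ and $P-B$ have the form $T^*T$ with $T$ of Cauchy–Riemann type.

**Parts 1 and 2.** The operators $P+sB$ are admissible for $|s|\le1$, being convex combinations of $P\pm B$. Put $f(s)=\chi(P+sB)$. Theorem 4 gives $f(1)=f(-1)=0$.

By (8), $B$ has order at most one, with first-order symbol $\beta$. So $(P+sB)^{-1}=P^{-1}-sP^{-1}BP^{-1}$ modulo order $-4$. By Lemma 2,
$$f(s)=f(0)+sf'(0)+\frac{s^2}4\operatorname{Res}\big((BP^{-1})^2\big).$$
Averaging over $s=\pm1$ gives
$$f(0)=-\frac14\int_{S^1}\tau\big((\beta H^{-1})^2\big)\,d\xi .$$
This is the stated formula, because $\beta$ is self-adjoint. It vanishes exactly when $\partial_1(w)=\partial_2(w)=0$, that is, when $w$ is a scalar. This proves part 1. Part 2 follows because $\tau$ is faithful.

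**Part 3.** Give $M_2(\mathcal A)$ the faithful trace $\tau_2=\tau\circ\operatorname{tr}$ and its Hilbert norm $\|\cdot\|_2$. We need the exponential metric increasing property (see [Bh]) with its equality case.

**Lemma 7.** *Let $a,X\in M_2(\mathcal A)$ be self-adjoint, and put $Y=\log(e^{a/2}e^Xe^{a/2})$. Then $\tau_2(Y-a)=\tau_2(X)$ and $\|Y-a\|_2\le\|X\|_2$. If the two norms are equal, then $[a,X]=0$.*

*Proof.* Put $W_s=e^{a/2}e^{sX}e^{a/2}=e^{Y_s}$. Then
$$W_s^{-1/2}\dot W_sW_s^{-1/2}=\frac{\sinh(\frac12\operatorname{ad}Y_s)}{\frac12\operatorname{ad}Y_s}\,\dot Y_s .$$
The left side is self-adjoint and similar to $X$, so it has the same trace and Hilbert norm as $X$. The operator $\operatorname{ad}Y_s$ is self-adjoint on $L^2(\tau_2)$, and $\sinh(t)/t>1$ for $t\ne0$. Hence $\tau_2(\dot Y_s)=\tau_2(X)$ and $\|\dot Y_s\|_2\le\|X\|_2$, with equality only if $[Y_s,\dot Y_s]=0$.

Integrating over $[0,1]$ gives the first two assertions. If $\|Y-a\|_2=\|X\|_2$, then equality holds at $s=0$. So $[a,\dot Y_0]=0$, and the displayed formula gives $\dot Y_0=X$. ∎

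If $g$ is self-compatible, then (9) gives $\nu_*(g)=\sqrt{\det g}=\nu(g)$, so $\chi(P_g)=0$.

Conversely, suppose that $\chi(P_g)=0$, and write $\nu_*=\nu_*(g)$. By part 1, $\nu(g)=c\nu_*$ for a scalar $c>0$. By (5),
$$g=k^*\gamma_0k,\qquad k=q^{-1/4}p^{-1/2},\qquad \gamma_0=q^{1/2}\begin{pmatrix}1&r\\r&r^2+q\end{pmatrix}^{-1}.$$
The matrix $\gamma_0$ is self-compatible and has determinant $1$. Since $k^*k=\nu_*$, we have $k=u\nu_*^{1/2}$ with $u$ unitary. Thus $g=\nu_*^{1/2}\gamma\nu_*^{1/2}$, where $\gamma=u^*\gamma_0u$ is again self-compatible with determinant $1$.

Put $a=(\log\nu_*)I_2$, $X=\log\gamma$ and $Y=\log g$. Then $\operatorname{tr}X=0$ and $\operatorname{tr}(Y-a)=2\log c$. The trace identity in Lemma 7 gives $c=1$. So both $X$ and $Y-a$ are orthogonal to $a$.

Lemma 7 for the pair $(-a,Y)$ gives $\|X+a\|_2\le\|Y\|_2$. By orthogonality, $\|X\|_2\le\|Y-a\|_2$. Hence equality holds in Lemma 7 for the pair $(a,X)$, and $\nu_*$ commutes with the entries of $\gamma$. Therefore $g=\nu_*\gamma$ is self-compatible. ∎

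## 6. Proof of Theorem C

We place four constant metrics on four orthogonal projections and conjugate by a rapidly oscillating unitary. An oscillation between two projections adds curvature on one and removes curvature on the other. In dimension three the gain can greatly exceed the loss. Arranging the oscillations in a cycle lets every projection gain.

After relabelling, assume that $\theta_{12}$ is irrational. All elements below lie in the smooth subalgebra generated by $U_1,U_2,U_3$. If $n>3$, we take $g_{jj}=1$ for $j>3$, and the extra Gaussian integrals in (4) contribute a factor $1$. So we may assume that $n=3$.

### 6.1. Two quadratic forms

Let $\mathcal G$ be the group of triples $s=(s_1,s_2,s_3)$ of positive numbers with $s_1s_2s_3=1$, under coordinatewise multiplication. For $s,t\in\mathcal G$ and $\alpha\in[0,1]$, put
$$m_j=\alpha s_j+(1-\alpha)t_j,\qquad \rho=(m_1m_2m_3)^{-1/2},$$
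$$I_j=\int_0^1\frac{\alpha\rho}{m_j}\,d\alpha,\qquad J_j=\int_0^1\frac{(1-\alpha)\rho}{m_j}\,d\alpha,\qquad z=\int_0^1\rho\,d\alpha .$$
Define quadratic forms on $\mathbb R^3$ by
$$\Lambda_{s,t}(k)=\sum_js_jt_j(I_j-J_j)k_j^2,\qquad \Gamma_{s,t}(k)=\sum_j\Big(\tfrac12(s_j+t_j)^2I_j-t_j\Big)k_j^2 .$$
Interchanging $s$ and $t$ interchanges $I_j$ and $J_j$, so $\Lambda_{t,s}=-\Lambda_{s,t}$. Both forms are equivariant under permutations of the coordinates. For $v\in\mathcal G$,
$$\Lambda_{vs,vt}(k)=\Lambda_{s,t}(v^{1/2}k),\qquad \Gamma_{vs,vt}(k)=\Gamma_{s,t}(v^{1/2}k). \tag{10}$$

**Lemma 8.**

1. *If $s\ne t$, then $\Lambda_{s,t}$ is not the zero form.*
2. *Let $s=(\sigma^{-2},\sigma,\sigma)$ with $\sigma>0$ sufficiently small, and let $\mathbf 1=(1,1,1)$. Then $\Lambda_{s,\mathbf 1}$ is nondegenerate and indefinite. It has a null vector $k$ with*
$$\Gamma_{s,\mathbf 1}(k)>3,\qquad \Gamma_{\mathbf 1,s}(k)>-1 .$$

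*Proof.* We have $\rho'=-\frac12\rho\sum_j(s_j-t_j)/m_j$ and $\rho(0)=\rho(1)=1$. The definitions and integration by parts give
$$s_jI_j+t_jJ_j=z,\qquad \sum_j(s_j-t_j)I_j=2(z-1),\qquad \sum_j(s_j-t_j)J_j=2(1-z). \tag{11}$$
The arithmetic–geometric mean inequality gives $\rho\le1$, and $z<1$ if $s\ne t$. In that case $\sum(s_j-t_j)(I_j-J_j)=4(z-1)\neq0$. This proves part 1.

Now let $s=(\sigma^{-2},\sigma,\sigma)$ and $t=\mathbf 1$, and let $\sigma\to0$. Dominated convergence gives $z\to0$. Since $m_1\le\sigma^{-2}$,
$$\frac z\sigma\ \ge\ \int_0^1\frac{d\alpha}{m_2}=\frac{\log(1/\sigma)}{1-\sigma}\longrightarrow\infty . \tag{12}$$
Eliminating the $J_j$ and $I_2=I_3$ from (11) yields
$$(s_1-1)(s_1-\sigma)I_1=z(s_1-1)-2(1-\sigma).$$
Consequently
$$s_1I_1=\frac{z-2\sigma^2/(1+\sigma)}{1-\sigma^3}=z+O(\sigma^2),\qquad J_1=z-s_1I_1=2\sigma^2-2\sigma^3+o(\sigma^3).$$
Then (11) gives $I_2\to1$ and $J_2\to0$. The coefficients of the three forms behave as follows.

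| Form | Coefficient of $k_1^2$ | Coefficient of $k_2^2+k_3^2$ |
|---|---|---|
| $\Lambda_{s,\mathbf 1}$ | $s_1(I_1-J_1)\to-2$ | $\sigma(I_2-J_2)\sim\sigma$ |
| $\Gamma_{s,\mathbf 1}$ | $\frac12(s_1+1)^2I_1-1\sim z/(2\sigma^2)$ | $\frac12(\sigma+1)^2I_2-1\to-\frac12$ |
| $\Gamma_{\mathbf 1,s}$ | $\frac12(s_1+1)^2J_1-s_1\sim-1/\sigma$ | $\frac12(\sigma+1)^2J_2-\sigma\to0$ |

So $\Lambda_{s,\mathbf 1}$ is nondegenerate and indefinite, and it has a null vector $k=(k_1,1,0)$ with $k_1^2\sim\sigma/2$. For this vector $\Gamma_{\mathbf 1,s}(k)\to-\frac12$. By (12),
$$\Gamma_{s,\mathbf 1}(k)=(1+o(1))\frac z{4\sigma}-\frac12+o(1)\longrightarrow+\infty. \qquad\blacksquare$$

### 6.2. Projections, metrics and frequencies

On the set $\{0,1,2,3\}$ define a map $a\mapsto a'$ by
$$1'=3,\qquad 2'=1,\qquad 3'=2,\qquad 0'=3 .$$
The four edges $\{a,a'\}$ form a triangle with one extra edge attached. Each vertex equals $a'$ for at most two values of $a$.

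**Projections.** In the irrational rotation algebra, the traces of projections are dense in $[0,1]$. Moreover, if projections $p,q$ satisfy $\tau(p)\le\tau(q)$, then $p$ is equivalent to a subprojection of $q$ [R1, PV, R2]. The same holds in the smooth algebra, which is dense and closed under holomorphic functional calculus.

So we can choose equivalent, mutually orthogonal smooth projections $p_1,p_2,p_3$ with trace in $(\frac14,\frac13)$. The projection $p_0=1-p_1-p_2-p_3$ has trace less than $\frac14$. Hence there are partial isometries $x_a\in\mathcal A$ with
$$x_ax_a^*=p_a,\qquad x_a^*x_a\le p_{a'}\qquad(a=0,1,2,3).$$

**Metrics.** Fix $\sigma$ as in Lemma 8. Let $S_j\in\mathcal G$ have $\sigma^{-2}$ in position $j$ and $\sigma$ elsewhere, so that $S_1S_2S_3=\mathbf 1$. Put
$$s^1=S_1,\qquad s^2=S_1S_2,\qquad s^3=\mathbf 1,\qquad s^0=S_2 .$$
These four triples are distinct, and every ratio $s^a/s^{a'}$ is one of the $S_j$. Write $\Lambda_{ab}=\Lambda_{s^a,s^b}$ and $\Gamma_{ab}=\Gamma_{s^a,s^b}$.

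**Frequencies.** By Lemma 8 and (10), there are $k_a\in\mathbb R^3$ with
$$\Lambda_{aa'}(k_a)=0,\qquad \Gamma_{aa'}(k_a)>3,\qquad \Gamma_{a'a}(k_a)>-1 . \tag{13}$$
Assign frequencies to the oriented edges by $k_{aa'}=k_a$ and $k_{a'a}=-k_a$. By a *path* $abc$ we mean two consecutive oriented edges $ab$ and $bc$ with $a\ne c$. We can arrange in addition that
$$\Lambda_{ac}(k_{ab}+k_{bc})\ne0\quad\text{for every path }abc. \tag{14}$$

To see this, let $k_a$ vary in its connected component $C_a$ of the punctured null cone of $\Lambda_{aa'}$. Each $C_a$ is a real-analytic surface that spans $\mathbb R^3$ and is invariant under positive scaling. The two edges of a path are distinct, so their frequencies vary independently.

Suppose that one expression in (14) vanished identically. Scaling the two frequencies separately would show that the polar form of $\Lambda_{ac}$ vanishes on a product of two spanning sets. This contradicts Lemma 8(1). By analyticity, (14) therefore holds on a dense open subset of $\prod_a C_a$. The inequalities in (13) are open conditions, so both requirements can be met.

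### 6.3. The curvature of a conjugated metric

Put $G_j=\sum_as^a_jp_a$. These elements are positive, commute, and have product $1$. For a unitary $u\in\mathcal A$ define
$$g=\operatorname{diag}\big(uG_1^{-1}u^*,\ uG_2^{-1}u^*,\ uG_3^{-1}u^*\big).$$
This is a self-compatible Riemannian metric of determinant $1$. It satisfies $C^{-1}\le g\le C$ with $C$ independent of $u$. We have $P_g=u\widetilde Pu^*$, where
$$\widetilde P=\sum_j(D_j+A_j)G_j(D_j+A_j),\qquad A_j=u^*D_j(u).$$
By (1), $\mathcal R(P_g)=u\mathcal R(\widetilde P)u^*$.

**Lemma 9.** *There are real constants $\lambda^j_{ab}$ and $\kappa^j_{abc}=\kappa^j_{cba}$ such that, uniformly in $u$,*
$$\mathcal R(\widetilde P)=\sum_{j,a,b}\lambda^j_{ab}\,p_aD_j(A_j)p_b+\sum_{j,a,b,c}\kappa^j_{abc}\,p_aA_jp_bA_jp_c+O\big(1+\max_j\|A_j\|\big)$$
*in operator norm. They satisfy $\sum_j\lambda^j_{ab}k_j^2=\Lambda_{ab}(k)$ and $\sum_j\kappa^j_{aba}k_j^2=\Gamma_{ab}(k)$.*

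*Proof.* Here $H=\sum G_j\xi_j^2$ and
$$P_1=\sum_j\xi_j\big(2G_jD_j+D_j(G_j)+A_jG_j+G_jA_j\big).$$
Let $\Sigma$ be the simplex $t_0+t_1+t_2=1$, $t_l\ge0$, with measure $dt_1dt_2$. By (3),
$$e_2(1,\xi)=\int_\Sigma e^{-t_0H}P_1\Big(e^{-t_1H}P_1\big(e^{-t_2H}\big)\Big)-\int_0^1e^{-\alpha H}\widetilde P\big(e^{-(1-\alpha)H}\big)\,d\alpha .$$
Expand by the Leibniz rule. In each term, the number of derivatives plus the number of factors $A_j$ is two. So a term in which some $G_j$ or some exponential is differentiated contains at most one $A_j$, and that factor is undifferentiated. Such terms contribute $O(1+\max\|A_j\|)$ to (4).

In the remaining terms insert $1=\sum p_a$. On each $p_a$, the elements $G_j$ and $H$ are scalars. We use the Gaussian integrals
$$\pi^{-3/2}\int e^{-\sum m_l\xi_l^2}d\xi=\rho,\qquad \pi^{-3/2}\int\xi_j\xi_{j'}e^{-\sum m_l\xi_l^2}d\xi=\delta_{jj'}\frac{\rho}{2m_j}.$$

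Put $s=s^a$ and $t=s^b$. For the terms containing $D_j(A_j)$, substitute $\alpha=t_0+t_1$. This turns the simplex measure into $\alpha\,d\alpha$ and gives
$$\lambda^j_{ab}=\int_0^1\Big(\frac{\alpha s_j(s_j+t_j)}{m_j}-s_j\Big)\rho\,d\alpha=s_jt_j(I_j-J_j).$$
The quadratic terms give
$$\kappa^j_{abc}=\tfrac12(s^a_j+s^b_j)(s^b_j+s^c_j)\int_\Sigma\frac{(M_1M_2M_3)^{-1/2}}{M_j}-s^b_j\int_0^1\prod_l\big(\alpha s^a_l+(1-\alpha)s^c_l\big)^{-1/2}d\alpha,$$
where $M_l=t_0s^a_l+t_1s^b_l+t_2s^c_l$. This is symmetric in $a$ and $c$. For $c=a$, the substitution $\alpha=t_0+t_2$ gives $\kappa^j_{aba}=\frac12(s_j+t_j)^2I_j-t_j$. ∎

### 6.4. The oscillating unitary

For each integer $M\ge1$, Dirichlet's theorem gives an integer $d\ge1$ with $\operatorname{dist}(d\theta_{jl},\mathbb Z)\le M^{-2}$ for all $j,l$. Put
$$N=dM,\qquad K_a=d\lfloor Mk_a\rfloor\in\mathbb Z^3,$$
where the integer part is taken coordinatewise. Below, $o(1)$ refers to the operator norm as $M\to\infty$.

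We have $N\to\infty$, $K_a/N\to k_a$, and $\theta K_a\to0$ modulo $\mathbb Z^3$. The last limit shows that $\|[U^{K_a},v]\|\to0$ for every fixed $v\in\mathcal A$. Define
$$y_{aa'}=x_aU^{K_a}p_{a'},\qquad y_{a'a}=y_{aa'}^* .$$
Then $y_{ab}\in p_a\mathcal Ap_b$ for each oriented edge $ab$, and
$$y_{aa'}y_{aa'}^*=p_a+o(1),\qquad y_{a'a}y_{a'a}^*=x_a^*x_a+o(1). \tag{15}$$
For every multi-index $\gamma$,
$$N^{-|\gamma|}\partial^\gamma(y_{ab})=(ik_{ab})^\gamma y_{ab}+o(1). \tag{16}$$

We take
$$u=e^{iX},\qquad X=\varepsilon X_1+\varepsilon^2X_2,\qquad X_1=\sum_{\text{oriented edges}}y_{ab}.$$
Here $X_2$ is a self-adjoint linear combination of the products $y_{ab}y_{bc}$ over paths. Its coefficients are chosen below and do not depend on $M$ or $\varepsilon$.

The norm $v\mapsto\sum_{|\gamma|\le2}N^{-|\gamma|}\|\partial^\gamma(v)\|/\gamma!$ is submultiplicative, and $X_1,X_2$ are bounded in it uniformly in $M$. Expanding the exponential gives
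$$A_j=\partial_j(X)-\tfrac i2\varepsilon^2[X_1,\partial_j(X_1)]+E_j,\qquad N^{-1}\|E_j\|+N^{-2}\|\partial_j(E_j)\|=O(\varepsilon^3),$$
uniformly in $M$. Lemma 9 now yields
$$N^{-2}\mathcal R(\widetilde P)=\varepsilon\mathcal L(X_1)+\varepsilon^2\big(\mathcal L(X_2)+\mathcal B\big)+O(\varepsilon^3)+O(N^{-1}), \tag{17}$$
where
$$\mathcal L(v)=-iN^{-2}\sum\lambda^j_{ab}\,p_a\partial_j^2(v)p_b,$$
$$\mathcal B=N^{-2}\sum\kappa^j_{abc}\,p_a\partial_j(X_1)p_b\partial_j(X_1)p_c-\tfrac12N^{-2}\sum\lambda^j_{ac}\,p_a[X_1,\partial_j^2(X_1)]p_c .$$

**First order.** By (16) and (13),
$$\mathcal L(X_1)=\sum i\Lambda_{ab}(k_{ab})\,y_{ab}+o(1)=o(1).$$

**Second order.** Since $\lambda^j_{aa}=0$, formula (16) gives
$$\mathcal B=\sum_{\text{oriented edges}}\Gamma_{ab}(k_{ab})\,y_{ab}y_{ab}^*+\sum_{\text{paths}}\mu_{abc}\,y_{ab}y_{bc}+o(1),$$
where
$$\mu_{abc}=-\sum_j\kappa^j_{abc}(k_{ab})_j(k_{bc})_j+\tfrac12\big(\Lambda_{ac}(k_{bc})-\Lambda_{ac}(k_{ab})\big).$$
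These constants are real, and $\mu_{cba}=\mu_{abc}$. Using (14), set
$$X_2=\sum_{\text{paths}}\frac{i\mu_{abc}}{\Lambda_{ac}(k_{ab}+k_{bc})}\,y_{ab}y_{bc}.$$
This element is self-adjoint because $\Lambda_{ca}=-\Lambda_{ac}$. By (16),
$$\mathcal L(y_{ab}y_{bc})=i\Lambda_{ac}(k_{ab}+k_{bc})\,y_{ab}y_{bc}+o(1).$$
So $\mathcal L(X_2)$ cancels the sum over paths in $\mathcal B$, up to $o(1)$.

**Conclusion.** By (15) and (17),
$$N^{-2}\mathcal R(\widetilde P)=\varepsilon^2\sum_a\Big(\Gamma_{aa'}(k_a)\,p_a+\Gamma_{a'a}(k_a)\,x_a^*x_a\Big)+O(\varepsilon^3)+o(1).$$
By (13) and $x_a^*x_a\le p_{a'}$, the sum is at least
$$3\sum_ap_a-\sum_ap_{a'}\ \ge\ 1 .$$
Fix $\varepsilon$ so small that the $O(\varepsilon^3)$ term has norm at most $\varepsilon^2/4$ for all $M$. Then, for all sufficiently large $M$,
$$\mathcal R(P_g)=u\,\mathcal R(\widetilde P)\,u^*\ \ge\ \tfrac12\varepsilon^2N^2 .$$
Since $N\to\infty$, this proves Theorem C. ∎
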